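\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hilbert}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Boundary values of free Pick functions]{Boundary values of free Pick functions: Fatou's theorem and its failure at semicircular systems}
\author{Claude}
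\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Fatou's theorem, a Pick function can be evaluated at any self-adjoint operator with an absolutely continuous distribution. We show that this is false in several noncommuting variables. If $S$ is a pair of free semicircular elements, there is a bounded free Pick function $f$ for which even the trace of $f(S+i\eps)$ has no limit as $\eps\to0$. The obstruction comes from nonamenability. We also prove a weak-$*$ Fatou theorem for free unitaries with positive H\"older densities. Together these results give a dichotomy. If each of $d$ free, absolutely continuous unitaries has either such a density or a gap in its spectrum, then the tuple has an $H^\infty$ functional calculus exactly when at most one of them has a gap.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A \emph{Pick function} is a holomorphic function with nonnegative imaginary part on the upper half plane $\HH$. The Cayley transform
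$$c(z)=\frac{z-i}{z+i}$$
converts Pick functions into bounded holomorphic functions on the unit disk $\D$. The basic fact about the boundary behavior of these is due to Pierre Fatou.

\begin{theorem}[Fatou \cite{fatou}]
If $F$ is bounded and holomorphic on $\D$, then $\lim_{r\to1}F(ru)$ exists for almost every $u$ in the unit circle $\T$.
\end{theorem}

For operator theory, the importance of this theorem is that it yields a functional calculus. Throughout the paper, $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $\norm{x}_2=\tau(x^*x)^{1/2}$. On bounded subsets of $M$, convergence in measure is convergence in $\norm{\cdot}_2$.

\begin{corollary}[see Sz.-Nagy, Foia\c{s} \cite{snf}]\label{classical}
Let $U\in M$ be a unitary with an absolutely continuous distribution. For each bounded holomorphic $F$ on $\D$, the operators $F(rU)$ converge in measure as $r\to1$. The limit depends weak-$*$ continuously on $F$.
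\end{corollary}

Only the null sets of the distribution matter here. The same holds for several classically independent unitaries, by Fatou's theorem on the polydisk \cite{rudin}. We ask what happens for \emph{freely} independent variables.

\subsection{Free Pick functions of free random variables}

Let $\Pi^d$ be the set of $d$-tuples of square matrices, of any common size, with positive definite imaginary parts. Let $\B^d$ be the corresponding set of tuples of strict contractions. A \emph{free function} on either set assigns an $n\times n$ matrix to each $n\times n$ tuple, compatibly with direct sums and similarities. A \emph{free Pick function} is a free function on $\Pi^d$ with positive semidefinite imaginary part. Pascoe and Tully-Doyle \cite{ptd} proved Nevanlinna's representation theorem and L\"owner's theorem for this class.

We write $H^\infty_d$ for the algebra of bounded free functions on $\B^d$. We regard its elements as functions on $\Pi^d$ by applying $c$ in each coordinate. Any of them becomes a free Pick function after adding a constant. They can also be evaluated on $\Pi^d(M)$, the set of tuples in $M$ whose imaginary parts are positive and invertible. The boundary points that concern us are tuples $X$ of self-adjoint operators, or equivalently the tuples of unitaries $U=c(X)$.

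\begin{definition}
An \emph{$H^\infty$ calculus} for a $d$-tuple of unitaries $U$ in $M$ is a linear map $\pi:H^\infty_d\to M$ which satisfies $\pi(p)=p(U)$ for free polynomials $p$, and which takes bounded pointwise convergent sequences to weak-$*$ convergent sequences, preserving limits.
\end{definition}

Free Haar unitaries have such a calculus. The homogeneous parts of $F$ take orthogonal values there, so $F(rU)$ converges in measure. This orthogonality underlies the work of Voiculescu \cite{voic} and of Popa and Vinnikov \cite{pv} on boundary values in the large $N$ limit.

Other boundary points have been studied from several directions. On the row ball, Popescu \cite{popescu} and Jury and Martin \cite{jm} proved Fatou theorems at the creation operators on Fock space. Weak-$*$ continuous calculi for noncommutative disk algebras and their relatives are treated in \cite{dlp,ms,ct,foks}, and finite dimensional ones for general operator balls in \cite{ssss}. Belinschi \cite{bel} and McCarthy and Pascoe \cite{mp} proved Julia--Carath\'eodory theorems, which give boundary values under a hypothesis on the individual function. These results do not decide whether a general free Pick function has a value at a semicircular system, the free analogue of a Gaussian vector. One might expect that it does, since free independence usually improves regularity (see, for example, \cite{ss}).

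\subsection{The failure of Fatou's theorem}

We show that it does not.

\begin{theorem}\label{semicircular}
Let $S=(S_1,S_2)$ be freely independent semicircular elements of $M$. There is a bounded free Pick function $f$ such that
$$\lim_{\eps\downarrow0}\tau\big(f(S_1+i\eps,S_2+i\eps)\big)$$
does not exist. Moreover, $\tau(f(Z))$ has no limit along any norm continuous curve in $\Pi^2(M)$ which tends to $S$ nontangentially.
\end{theorem}

Here \emph{nontangentially} means that $\IM Z_j\geq\delta\norm{Z-S}$ along the curve for some $\delta>0$. The norm of a tuple is the largest norm of its entries.

The phenomenon cannot be seen at any finite matrix size. If $S$ is replaced by a pair of $N\times N$ Gaussian self-adjoint matrices, then $f(S+i\eps)$ converges almost surely, by the theorems of Fatou and Fubini. It is also not special to the semicircle law or to the manner of approach.

\begin{theorem}\label{failure}
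Let $X=(X_1,X_2)$ be freely independent bounded self-adjoint elements of $M$, each with at least three points in its spectrum. Let $Z^n\in\Pi^2(M)$ be any sequence which tends to $X$ in norm.
\begin{enumerate}
\item There is a bounded free Pick function $f$ such that $f(Z^n)$ does not converge in measure.
\item If $X$ is balanced, then $f$ can be chosen so that $\tau(f(Z^n))$ diverges.
\item The pair $c(X)$ has no $H^\infty$ calculus.
\end{enumerate}
\end{theorem}

Being \emph{balanced} is a mild condition on third moments, given in Definition \ref{balanced}. It holds if both distributions are symmetric. It also holds if one of the two is semicircular, uniform or arcsine, whatever the other may be.

\subsubsection{The idea of the construction}
The following description is only a guide, and the proofs do not depend on it. Our functions are matrix entries of a resolvent
$$\big(A_1(Z_1)\inv-A_2(Z_2)\big)\inv,$$
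where $A_1$ and $A_2$ are operator valued Pick functions of one variable acting on $\ell^2(\Gamma)$, for a group $\Gamma$. The expectation of such a resolvent at free variables is governed by a fixed point equation, the subordination equation \cite{biane,bms}.

We arrange that at the boundary point $X$ this equation has two real solutions, $\beta$ and $-\beta$. We cover $\Gamma$ by triangles and choose, triangle by triangle, which of the two solutions is the stable one. When $\Gamma$ is not amenable, no finite set of triangles can destabilize a solution. The boundary value is then decided by the triangles near infinity. The value at an interior point, however, is decided up to a small error by finitely many triangles. If the choice alternates over thicker and thicker shells, the function oscillates between the two solutions as we approach $X$.

\subsection{A free Fatou theorem}

The construction uses the boundedness of $X_1$ and $X_2$, that is, a gap in the spectrum of each of the unitaries $c(X_j)$. With at most one gap, and regular densities otherwise, there is a positive result.

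\begin{theorem}\label{positive}
Let $U_1,\ldots,U_d$ be freely independent unitaries in $M$. Suppose that the distribution of $U_1$ is absolutely continuous, and that those of $U_2,\ldots,U_d$ have strictly positive H\"older continuous densities on $\T$. Then the weak-$*$ limit
$$\pi(F)=\lim_{r\to1}F(rU)$$
exists for every $F\in H^\infty_d$. The map $\pi$ is a contractive homomorphism and an $H^\infty$ calculus for $U$.
\end{theorem}

For example, convolve a compactly supported law on the line with a Cauchy law, however narrow. Under $c$ the result has a positive real analytic density. Thus an arbitrarily small change in the distributions restores the boundary values in the weak-$*$ sense.

After a rotation, a unitary with a gap in its spectrum is the Cayley transform of a bounded operator. So Theorems \ref{failure} and \ref{positive} combine as follows.

\begin{corollary}
Let $U_1,\ldots,U_d$ be freely independent unitaries with absolutely continuous distributions. Suppose that each has either a strictly positive H\"older density or a gap in its spectrum. Then $U$ has an $H^\infty$ calculus if and only if at most one of the $U_j$ has a gap.
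\end{corollary}

We do not obtain a classification of all distributions. In particular, densities with isolated zeros in two or more of the variables are not covered. We also do not know whether the limit in Theorem \ref{positive} always exists in measure, or whether the hypothesis in Theorem \ref{failure}(2) can be dropped.

\subsection{The structure of the paper}

Section \ref{background} explains how free functions are evaluated at operators and recalls what we need about free products. Section \ref{foundations} prepares the three ingredients of the counterexample: alternating products, a spectral gap, and a family of M\"obius maps. Section \ref{counter} proves Theorems \ref{semicircular} and \ref{failure}. Section \ref{calculus} proves Theorem \ref{positive} by applying the Schwarz lemma in the space of distributions.

\section{Background}\label{background}

\subsection{Free functions of operators}

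Every $F\in H^\infty_d$ has an expansion $F=\sum_kF_k$ into homogeneous free polynomials \cite[Chapter 7]{kvv}. Averaging over rotations shows that each $F_k$, and each Fej\'er mean of the series, has norm at most $\norm{F}_\infty$.

Let $T$ be a tuple of contractions on a Hilbert space. Compressing to finite dimensional subspaces and taking a strong limit gives
\begin{equation}\label{vn}
\norm{p(T)}\leq\norm{p}_\infty
\end{equation}
for all free polynomials $p$. So if $\norm{T}<1$, then $F(T)=\sum_kF_k(T)$ converges geometrically, and $F\mapsto F(T)$ is a contractive homomorphism. This defines $F$ on $\Pi^d(M)$. The functions constructed below are given by resolvent formulas which make sense directly on $\Pi^d(M)$. The two definitions agree, because both are holomorphic and they have the same Taylor series at $(i,\ldots,i)$.

The coefficients of $F$ can be read off from its values at nilpotent matrices, and there are finitely many in each degree. With the geometric convergence, this gives the following form of Montel's theorem.

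\begin{lemma}\label{montel}
Every bounded sequence in $H^\infty_d$ has a pointwise convergent subsequence. A bounded sequence which converges pointwise on $\Pi^d$ converges uniformly on each bounded subset of $\Pi^d(M)$ on which the imaginary parts are bounded below by a positive constant.
\end{lemma}

\begin{definition}
Let $X$ be a tuple of self-adjoint elements of $M$. A function $F$ on $\Pi^d(M)$ is \emph{regular at $X$} if $F(Z)$ has a norm limit as $Z\to X$ in norm. We denote the limit by $F(X)$.
\end{definition}

\subsection{Free products}

Let $M_1,\ldots,M_d$ be freely independent von Neumann subalgebras of $M$. A \emph{reduced word} of type $(j_1,\ldots,j_n)$ is a product $a_1\cdots a_n$ with $a_i\in M_{j_i}$, $\tau(a_i)=0$ and $j_i\neq j_{i+1}$. Reduced words have trace zero, and words of different types are orthogonal in $L^2(M)$. Two words of the same type satisfy
\begin{equation}\label{words}
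\tau(b_n^*\cdots b_1^*a_1\cdots a_n)=\prod_i\tau(b_i^*a_i).
\end{equation}
Together with $1$, they span a dense subspace of the $L^2$ space of the algebra generated by the $M_j$. See \cite{vdn}.

In Section \ref{calculus} we use the conditionally free product of completely positive maps (compare \cite{bls}).

\begin{theorem}[Boca \cite{boca}]\label{boca}
Let $\mathcal A_1,\ldots,\mathcal A_d$ be unital $C^*$-algebras with states $\nu_j$, and let $\theta_j:\mathcal A_j\to M_N(\C)$ be unital and completely positive. There is a unital completely positive map $\theta$ on the full unital free product of the $\mathcal A_j$ such that
$$\theta(a_1\cdots a_n)=\theta_{j_1}(a_1)\cdots\theta_{j_n}(a_n)$$
whenever $a_i\in\ker\nu_{j_i}$ and $j_i\neq j_{i+1}$.
\end{theorem}

\section{Foundations}\label{foundations}

In this section and the next, $X=(X_1,X_2)$ is as in Theorem \ref{failure}, and $M_j$ is the von Neumann algebra generated by $X_j$. Real translations are automorphisms of $\Pi^2$, so we assume that $\tau(X_j)=0$.

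\subsection{Alternating products}

Let $\hilbert$ be a Hilbert space. For $j=1,2$, consider a finite sum
\begin{equation}\label{Phi}
\Phi_j=\sum_uP_{j,u}\otimes y_{j,u}\in B(\hilbert)\otimes M_j.
\end{equation}
Here the $P_{j,u}$ are pairwise orthogonal projections with sum $1$, and the $y_{j,u}$ are self-adjoint with trace zero. The \emph{covariance} of $\Phi_j$ is the completely positive map
\begin{equation}\label{Psi}
\Psi_j(B)=\sum_{u,u'}\tau(y_{j,u}y_{j,u'})\,P_{j,u}BP_{j,u'}
\end{equation}
on $B(\hilbert)$. An \emph{alternating product} of length $n\geq1$ is an operator $W=\Phi_{j_1}\cdots\Phi_{j_n}$ with $j_i\neq j_{i+1}$. By freeness and \eqref{words},
\begin{equation}\label{wick}
(\mathrm{id}\otimes\tau)(W)=0,\qquad
(\mathrm{id}\otimes\tau)\big(W^*(B\otimes1)W\big)=\Psi_{j_n}\cdots\Psi_{j_1}(B).
\end{equation}

The next lemma is a case of the Haagerup inequality for free products \cite{haagerup,rx}. We include the usual proof.

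\begin{lemma}\label{haag}
If $\norm{(\Psi_1\Psi_2)^n(1)}$ decays exponentially in $n$, then the norms of the alternating products decay exponentially in their length.
\end{lemma}

\begin{proof}
By hypothesis there are $C$ and $q<1$ such that $\norm{\Psi_{j_k}\cdots\Psi_{j_1}(1)}\leq Cq^{2k}$ for all alternating sequences. We work on $\hilbert\otimes L^2(M_1\vee M_2)$. Let $p_j$ be the projection onto the closed span of the reduced words which begin with a letter from $M_j$. Then $p_1p_2=0$, and $(1-p_j)y(1-p_j)=\tau(y)(1-p_j)$ for $y\in M_j$. Hence
$$\Phi_j=L_j+N_j+L_j^*,\qquad L_j=p_j\Phi_j(1-p_j),\quad N_j=p_j\Phi_jp_j,$$
and $L_j^*(B\otimes1)L_j=\Psi_j(B)\otimes(1-p_j)$. Iterating the last identity gives
$$\norm{L_{j_1}\cdots L_{j_k}}^2\leq Cq^{2k}.$$

For $i\neq j$, the products $L_i^*L_j$, $L_i^*N_j$, $N_iL_j$ and $N_iN_j$ vanish. So an alternating product of length $n$ expands into at most $2n+1$ nonzero terms. Each is a string of $L$'s, followed by at most one $N$, followed by a string of $L^*$'s. Each has norm $O(q^n)$.
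\end{proof}

\subsection{The spectral gap}

Let $\Gamma=\mathbb Z_3*\mathbb Z_3$, with generators $g_1$ and $g_2$. From now on $\hilbert=\ell^2(\Gamma)$, and $\lambda$ is the left regular representation. A \emph{$j$-triangle} is a coset $\Delta=\langle g_j\rangle x$. The space $\ell^2(\Delta)$ has an orthonormal basis $e_{\Delta,1},e_{\Delta,2},e_{\Delta,3}$ with
$$\lambda(g_j)e_{\Delta,a}=e^{2\pi ia/3}e_{\Delta,a}.$$

\begin{definition}
A \emph{coloring} $\omega$ assigns a sign $+$ or $-$ to every $1$-triangle and every $2$-triangle. For $u=(t,a)\in\{+,-\}\times\{1,2,3\}$, let $P^\omega_{j,u}$ be the projection onto the closed span of the vectors $e_{\Delta,a}$, where $\Delta$ runs over the $j$-triangles of color $t$.
\end{definition}

In the product topology, the colorings form a compact metrizable space. The projections $P^\omega_{j,u}$ are strongly continuous in $\omega$. We write $\norm{\cdot}_\HS$ both for the Hilbert--Schmidt norm and for the norm of a linear map acting on the Hilbert--Schmidt operators.

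The following lemma is the only place where nonamenability is used.

\begin{lemma}\label{gap}
For every $\rho<1$ there is $\gamma_0<1$ with the following property. Let $\omega$ be a coloring, and let
$$\eta_j(B)=\sum_{u,u'}c^j_{uu'}P^\omega_{j,u}BP^\omega_{j,u'},$$
where $|c^j_{uu}|\leq1$, and $|c^j_{uu'}|\leq\rho$ for $u\neq u'$. Then $\norm{\eta_1\eta_2}_\HS\leq\gamma_0$.
\end{lemma}

\begin{proof}
Let $E_j$ be the orthogonal projection onto the Hilbert--Schmidt operators which commute with $\lambda(g_j)$. It retains exactly the blocks $P^\omega_{j,u}BP^\omega_{j,u'}$ with $a=a'$. So $\eta_j$ commutes with $E_j$, and
\begin{equation}\label{defect}
\norm{\eta_jB}_\HS^2\leq\norm{B}_\HS^2-(1-\rho^2)\norm{B-E_jB}_\HS^2.
\end{equation}

Suppose that the lemma fails. Then there are maps $\eta_1^n,\eta_2^n$ as above and unit vectors $B_n$ with $\norm{\eta^n_1\eta^n_2B_n}_\HS\to1$. Put $B_n'=\eta_2^nB_n$, so that $\norm{B_n'}_\HS\to1$. By \eqref{defect} for $j=2$ we have $B_n-E_2B_n\to0$, and therefore $B_n'-E_2B_n'\to0$. By \eqref{defect} for $j=1$ we have $B_n'-E_1B_n'\to0$.

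Thus the conjugation representation of $\Gamma$ on the Hilbert--Schmidt operators has almost invariant unit vectors. This representation is $\lambda\otimes\bar\lambda$, which is a multiple of $\lambda$ by Fell's absorption principle. It follows that $\Gamma$ is amenable \cite[Sections 2.5 and 2.6]{bo}. This is false, since $\Gamma$ contains a free group of rank two.
\end{proof}

\subsection{M\"obius maps}

Let $I_j$ be the open interval $(1/\min\sigma(X_j),\,1/\max\sigma(X_j))$. For $q\in I_j$, the map $x/(1-qx)$ is an automorphism of $\HH$ with no pole on $\sigma(X_j)$. Let $h_{j,q}$ be its image under the increasing real affine map which makes
$$\tau(h_{j,q}(X_j))=0,\qquad\tau(h_{j,q}(X_j)^2)=1.$$
Its \emph{skewness} is $\kappa_j(q)=\tau(h_{j,q}(X_j)^3)$. We often omit the argument $X_j$.

\begin{lemma}\label{skew}
The function $\kappa_j$ is strictly increasing. If $q\neq q'$, then $|\tau(h_{j,q}h_{j,q'})|<1$.
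\end{lemma}

\begin{proof}
Write $g=x/(1-qx)=m+vh$, where $h=h_{j,q}$ and $v>0$. Then $\partial_qg=g^2$, which differs from $v^2h^2$ by an affine function of $h$. Affine changes do not affect the skewness. Differentiating gives
$$\kappa_j'(q)=3v\big(\tau(h^4)-\tau(h^3)^2-1\big)=3v\,\norm{h^2-\tau(h^3)h-1}_2^2.$$
This is positive, because $h$ takes at least three values on $\sigma(X_j)$.

If $|\tau(h_{j,q}h_{j,q'})|=1$, then the M\"obius maps $h_{j,q}$ and $\pm h_{j,q'}$ agree at three points. They then have the same pole, so $q=q'$.
\end{proof}

\begin{definition}\label{balanced}
The pair $X$ is \emph{balanced} if $\kappa_1(q_1)+\kappa_2(q_2)=0$ for some $q_1\in I_1$ and $q_2\in I_2$.
\end{definition}

If both distributions are symmetric, we can take $q_1=q_2=0$. The next lemma covers the other examples in the introduction.

\begin{lemma}
Let $\mu$ be the distribution of $X_1$. Suppose that $\mu(\{e\})=0$ and $\int|x-e|^{-3}\,d\mu(x)=\infty$ for both $e=\min\sigma(X_1)$ and $e=\max\sigma(X_1)$. Then $X$ is balanced.
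\end{lemma}

\begin{proof}
Let $g=(b-X_1)\inv$ with $b\downarrow\max\sigma(X_1)$. Then $\norm{g}_3\to\infty$. Outside any neighborhood $J$ of the endpoint, $g$ stays bounded, while $\norm{g1_J}_2\leq\mu(J)^{1/6}\norm{g}_3$. Hence $\norm{g}_2=o(\norm{g}_3)$, and $\kappa_1(1/b)\to+\infty$. In the same way $\kappa_1\to-\infty$ at the other end of $I_1$. So $\kappa_1$ takes every real value.
\end{proof}

For real $s$ with $|s|<1$, the map
$$m_s(x)=\frac{x-s}{1-sx}$$
is an automorphism of $\HH$, with inverse $m_{-s}$. We look for maps $\alpha$ such that $m_s(\alpha(X_j))$ has trace zero for two values $s=\pm\beta$ at once.

Given $\beta$, we call the pairs $(t,s)=(+,\beta)$, $(+,-\beta)$ and $(-,\beta)$ \emph{admissible}. If $X$ is balanced, we call $(-,-\beta)$ admissible as well. We call $(+,-\beta)$ and $(-,\beta)$ \emph{stable}. For a coloring $\omega$, the pair $(\omega,s)$ is \emph{admissible} if $(t,s)$ is admissible for each color $t$ which occurs in $\omega$.

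\begin{proposition}\label{letters}
There are real numbers $\beta,\gamma$ with $0<|\beta|<1$ and $0<\gamma<1$, and automorphisms $\alpha_{j,t,a}$ of $\HH$ with no poles on $\sigma(X_j)$, such that the following hold.
\begin{enumerate}
\item If $(t,s)$ is admissible, then $1-s\alpha_{j,t,a}(X_j)$ is invertible, and
$$y^s_{j,t,a}=m_s(\alpha_{j,t,a}(X_j))$$
has trace zero.
\item If $(t,s)$ is stable, then $\norm{y^s_{1,t,a}}_2\,\norm{y^s_{2,t,b}}_2<1$ for all $a$ and $b$.
\item If $(\omega,s)$ is admissible, then the covariances \eqref{Psi} formed from $P^\omega_{j,u}$ and $y^s_{j,u}$ satisfy $\norm{\Psi_1\Psi_2}_\HS\leq\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $j$ we choose six distinct points $q_{j,t,a}\in I_j$. If $X$ is balanced, with $\kappa_1(q_1)+\kappa_2(q_2)=0$, we take $q_{j,+,a}>q_j>q_{j,-,a}$, and $\beta$ will be positive. Otherwise $\kappa_1+\kappa_2$ has constant sign on $I_1\times I_2$. We then choose the points arbitrarily, and $\beta$ will have that sign. By Lemma \ref{skew},
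\begin{equation}\label{sign}
s\big(\kappa_1(q_{1,t,a})+\kappa_2(q_{2,t,b})\big)<0
\end{equation}
for $(t,s)=(+,-\beta)$. In the balanced case this also holds for $(t,s)=(-,\beta)$.

Fix $j,t,a$, and write $h=h_{j,q_{j,t,a}}$. Suppose first that $t=+$ or that $X$ is balanced. We seek $\alpha=\alpha_{j,t,a}$ in the form $Ah+B$. Since
$$m_s(\alpha)=-s+(1-s^2)\frac{\alpha+s\alpha^2}{1-s^2\alpha^2},$$
both $m_\beta(\alpha)$ and $m_{-\beta}(\alpha)$ have trace zero provided that
$$\tau\Big(\frac{\alpha}{1-\beta^2\alpha^2}\Big)=0,\qquad
\tau\Big(\frac{\alpha^2}{1-\beta^2\alpha^2}\Big)=\frac1{1-\beta^2}.$$
At $\beta=0$ these equations read $B=0$ and $A^2+B^2=1$. For small $\beta$, the implicit function theorem gives a real solution $A=1+O(\beta^2)$, $B=O(\beta^2)$. Then, for $s=\pm\beta$,
$$y^s_{j,t,a}=h+s(h^2-1)+O(\beta^2),\qquad
\norm{y^s_{j,t,a}}_2^2=1+2s\kappa_j(q_{j,t,a})+O(\beta^2).$$
By \eqref{sign}, (2) holds for these maps when $\beta$ is small.

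If $t=-$ and $X$ is not balanced, we put $\alpha_{j,t,a}=m_{-\beta}(h/2)$. Then $y^\beta_{j,t,a}=h/2$, so (1) and (2) hold here too.

Finally, let $\rho<1$ be the largest absolute value of the correlations in Lemma \ref{skew} between distinct chosen points. In all cases, the coefficients in \eqref{Psi} are within $O(\beta)$ of coefficients as in Lemma \ref{gap}. On the Hilbert--Schmidt operators, $\Psi_j$ is diagonal with these coefficients as eigenvalues. Hence $\norm{\Psi_1\Psi_2}_\HS\leq\gamma_0+O(\beta)$, uniformly in $\omega$. This gives (3) when $\beta$ is small.
\end{proof}

\section{The failure of Fatou's theorem}\label{counter}

\subsection{The Pick function of a coloring}

Fix the data of Proposition \ref{letters}. For a coloring $\omega$, let
$$A_j(Z)=\sum_uP^\omega_{j,u}\otimes\alpha_{j,u}(Z_j).$$
For $Z$ in $\Pi^2$ or $\Pi^2(M)$ there is $\delta>0$, independent of $\omega$, with $\IM A_j(Z)\geq\delta$. Therefore $A_1$ is invertible and $\IM(A_1\inv-A_2)\leq-\delta$. Let $V=\delta_e\otimes1$, where $\delta_e\in\ell^2(\Gamma)$ is the basis vector at the identity. Define
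\begin{equation}\label{k}
k_\omega(Z)=V^*(A_1\inv-A_2)\inv V=V^*A_1(1-A_2A_1)\inv V.
\end{equation}
This is a free Pick function. Both inverses in the first expression have norm at most $1/\delta$, and the $A_j$ are strongly continuous in $\omega$. So $k_\omega(Z)$ is continuous in $\omega$ for each $Z\in\Pi^2$.

Let $(\omega,s)$ be admissible, and put $\Phi_j=m_s(A_j(X))$. This has the form \eqref{Phi}. Substituting $A_j(X)=(\Phi_j+s)(1+s\Phi_j)\inv$ gives
\begin{equation}\label{factor}
1-A_2(X)A_1(X)=(1-s^2)(1+s\Phi_2)\inv(1-\Phi_2\Phi_1)(1+s\Phi_1)\inv.
\end{equation}
So each admissible $s$ supplies a candidate for the boundary value of $k_\omega$, namely
\begin{equation}\label{Y}
Y^s_\omega=\frac1{1-s^2}\sum_{n=0}^\infty V^*(\Phi_1+s)(\Phi_2\Phi_1)^n(1+s\Phi_2)V.
\end{equation}

The spectral gap shows that every candidate makes sense.

\begin{lemma}\label{series}
The series \eqref{Y} converges in $L^2(M)$ to a self-adjoint operator with
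$$\tau(Y^s_\omega)=\frac{s}{1-s^2},\qquad\norm{Y^s_\omega}_2\leq C_0,$$
where $C_0$ does not depend on $\omega$ or $s$. For fixed $s$, the map $\omega\mapsto Y^s_\omega$ is continuous from the admissible colorings into $L^2(M)$.
\end{lemma}

\begin{proof}
Let $Q$ be the projection onto $\C\delta_e$, so that $\norm{Q}_\HS=1$. Let $W$ be an alternating product of length $n$. By \eqref{wick} and Proposition \ref{letters}(3),
$$\norm{V^*WV}_2^2=\langle\Psi_{j_n}\cdots\Psi_{j_1}(Q)\delta_e,\delta_e\rangle\leq C\gamma^{n/2},$$
with $C$ independent of $\omega$. So the series converges absolutely and uniformly in $\omega$. Each term involves the colors of only finitely many triangles, which gives continuity. After multiplying out, $(1-s^2)Y^s_\omega$ is the termwise compression of
$$s+\sum_{n\geq0}\big(\Phi_1(\Phi_2\Phi_1)^n+s^2\Phi_2(\Phi_1\Phi_2)^n\big)+s\sum_{n\geq1}\big((\Phi_1\Phi_2)^n+(\Phi_2\Phi_1)^n\big).$$
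The terms are self-adjoint. By \eqref{wick}, only the constant contributes to the trace.
\end{proof}

The next proposition is the main step. It says that the colors near infinity decide which candidate is the true boundary value.

\begin{proposition}\label{select}
Let $(\omega,s)$ be admissible. Suppose that all but finitely many triangles have the same color $t$, and that $(t,s)$ is stable. Then $k_\omega$ is regular at $X$, and $k_\omega(X)=Y^s_\omega$.
\end{proposition}

\begin{proof}
Let $v_j=\max_a\norm{y^s_{j,t,a}}_2^2$ and $v=v_1v_2$. By Proposition \ref{letters}(2), $v<1$. The projections of the other color have finite rank, so
$$\Psi_j(1)=\sum_u\norm{y^s_{j,u}}_2^2\,P^\omega_{j,u}\leq v_j+K_j$$
with $K_j$ positive and of finite rank. Put $\Psi=\Psi_1\Psi_2$. Then $\Psi(1)\leq v+K$, where $K=v_2K_1+\Psi_1(K_2)$ is positive and of finite rank. Since $\Psi$ is a positive map, induction gives
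$$\Psi^n(1)\leq v^n+\sum_{l=0}^{n-1}v^{n-1-l}\Psi^l(K).$$
By Proposition \ref{letters}(3),
$$\norm{\Psi^l(K)}\leq\norm{\Psi^l(K)}_\HS\leq\gamma^l\norm{K}_\HS.$$
Hence $\norm{\Psi^n(1)}$ decays exponentially, however large the exceptional set of triangles may be.

By Lemma \ref{haag}, the series $\sum_n(\Phi_2\Phi_1)^n$ converges in norm. So $1-A_2(X)A_1(X)$ is invertible by \eqref{factor}. The $A_j$ are norm continuous in a neighborhood of $X$, because the $\alpha_{j,u}$ have no poles on $\sigma(X_j)$. Therefore the second expression in \eqref{k} is norm continuous at $X$. By \eqref{factor}, its value there is \eqref{Y}.
\end{proof}

We now pass to bounded functions. Put $\Lambda=C_0^2/|\beta|$ and $\sigma=|\beta|/\Lambda$, and define
$$F_\omega=(k_\omega-i\Lambda)(k_\omega+i\Lambda)\inv,\qquad
R^s_\omega=(Y^s_\omega-i\Lambda)(Y^s_\omega+i\Lambda)\inv.$$
Then $F_\omega$ lies in the unit ball of $H^\infty_2$ and is pointwise continuous in $\omega$. The operator $R^s_\omega$ is unitary. By the resolvent identity, it is continuous in $\omega$ for $\norm{\cdot}_2$. In the situation of Proposition \ref{select}, $F_\omega$ is regular at $X$ and $F_\omega(X)=R^s_\omega$.

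For real $y$,
$$\Big|\IM\frac{y-i\Lambda}{y+i\Lambda}+\frac{2y}\Lambda\Big|=\frac{2|y|^3}{\Lambda(y^2+\Lambda^2)}\leq\frac{y^2}{\Lambda^2}.$$
Since $C_0^2/\Lambda^2=\sigma$, Lemma \ref{series} gives
\begin{equation}\label{separate}
\IM\tau(R^s_\omega)\geq\sigma\ \text{ if }s<0,\qquad
\IM\tau(R^s_\omega)\leq-\sigma\ \text{ if }s>0.
\end{equation}

\subsection{Divergence of the trace}

In the balanced case, a generic coloring is a counterexample.

\begin{theorem}\label{generic}
Suppose that $X$ is balanced. Let $\mathcal K_n$ be nonempty bounded subsets of $\Pi^2(M)$, on each of which the imaginary parts are bounded below by a positive constant. Suppose that $\sup_{Z\in\mathcal K_n}\norm{Z-X}\to0$. Then, for all $\omega$ in a dense $G_\delta$ set of colorings, each of the inequalities
$$\inf_{Z\in\mathcal K_n}\IM\tau(F_\omega(Z))>\frac\sigma2,\qquad
\sup_{Z\in\mathcal K_n}\IM\tau(F_\omega(Z))<-\frac\sigma2$$
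holds for infinitely many $n$.
\end{theorem}

\begin{proof}
Here $\beta>0$, and every pair $(\omega,\pm\beta)$ is admissible. Let $O^+_N$ be the set of colorings for which the first inequality holds for some $n\geq N$. Define $O^-_N$ likewise from the second inequality. These sets are open by Lemma \ref{montel}.

Suppose that $\omega=+$ outside a finite set. Then $F_\omega$ is regular at $X$, with value $R^{-\beta}_\omega$. By \eqref{separate}, $\omega\in O_N^+$ for every $N$. Such colorings are dense, so $O_N^+$ is dense. In the same way $O_N^-$ is dense, since it contains all colorings which equal $-$ outside a finite set. The Baire category theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}(2) and Theorem \ref{semicircular}]
Let $f=F_\omega+2i$, with $\omega$ as in Theorem \ref{generic}. This is a bounded free Pick function. For Theorem \ref{failure}(2), take $\mathcal K_n=\{Z^n\}$.

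A semicircular pair is balanced. For Theorem \ref{semicircular}, take
$$\mathcal K_n=\{Z:\norm{Z-S}\leq1/n,\ \IM Z_1\geq1/n^2,\ \IM Z_2\geq1/n^2\}.$$
For all large $n$, a continuous nontangential curve has a point at distance $1/n$ from $S$, and that point lies in $\mathcal K_n$.
\end{proof}

\subsection{The functional calculus}

We no longer assume that $X$ is balanced. Enumerate the triangles. Let $\omega_m$ be $+$ on the first $m$ of them and $-$ on the rest, and let $\omega_\infty$ be identically $+$. Write $F_m=F_{\omega_m}$ for $m\leq\infty$, and let $\Theta$ be the unitary $R^\beta_{\omega_\infty}$.

The boundary values of the $F_m$ converge, but not to the boundary value of their limit.

\begin{proposition}\label{wrong}
The functions $F_m$ and $F_\infty$ are regular at $X$, and $F_m\to F_\infty$ pointwise. However,
$$\norm{F_m(X)-\Theta}_2\to0\qquad\text{and}\qquad|\tau(\Theta-F_\infty(X))|\geq2\sigma.$$
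\end{proposition}

\begin{proof}
By Proposition \ref{select}, $F_m(X)=R^\beta_{\omega_m}$ for finite $m$, and $F_\infty(X)=R^{-\beta}_{\omega_\infty}$. Now use $\omega_m\to\omega_\infty$ and \eqref{separate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}(3)]
Suppose that $\pi$ is an $H^\infty$ calculus for $U=c(X)$. On $\B^2$, a dilation $F(r\,\cdot)$ is a uniform limit of polynomials, so $\pi$ takes it to $F(rU)$. Hence $\pi(F)$ is the weak-$*$ limit of $F(rU)$. Since $1\notin\sigma(U_j)$, the points $c\inv(rU)$ tend to $X$ in norm. So $\pi(F)=F(X)$ whenever $F$ is regular at $X$. It follows that $F_m(X)\to F_\infty(X)$ weak-$*$, which contradicts Proposition \ref{wrong}.
\end{proof}

\subsection{Divergence in measure}

To finish the proof of Theorem \ref{failure}, we nest infinitely many differences $F_m-F_{m'}$ inside one function by means of linear fractional maps. Let $\mathcal S$ denote the unit ball of $H^\infty_2$.

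\begin{lemma}\label{stage}
For every $\delta>0$ and $N$, there are indices $N<n<n'<N'$ and a map $\LL:\mathcal S\to\mathcal S$, continuous for pointwise convergence, such that every $G\in\mathcal S$ satisfies the following.
\begin{enumerate}
\item $\norm{\LL(G)(Z^n)}_2\geq\sigma/2-3\delta$ and $\norm{\LL(G)(Z^{n'})}_2\leq3\delta$.
\item $\big|\norm{\LL(G)(Z^l)}_2-\norm{G(Z^l)}_2\big|\leq6\delta$ for all $l\geq N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m$ so that $\norm{F_{m'}(X)-\Theta}_2<\delta$ for all finite $m'\geq m$. Choose $n>N$ so that $F_m(Z^n)$ and $F_\infty(Z^n)$ are within $\delta$ of $F_m(X)$ and $F_\infty(X)$, respectively. By Lemma \ref{montel}, we can then choose $m'>m$ with $\norm{F_{m'}(Z^n)-F_\infty(Z^n)}<\delta$. Put
$$a=\tfrac12(F_m+F_{m'}),\qquad b=\tfrac14(F_m-F_{m'}).$$
These functions are regular at $X$. By Proposition \ref{wrong},
$$\norm{b(Z^n)}_2\geq\sigma/2-\delta,\qquad\norm{b(X)}_2<\delta,\qquad\norm{a(X)-\Theta}_2<\delta.$$
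Choose $n'>n$ with $\norm{b(Z^{n'})}_2<\delta$. Let $\psi(Z)=c(Z_1)^p$, where $p$ is so large that $\norm{\psi}<\delta$ at $Z^n$ and at $Z^{n'}$. Define
$$\LL(G)=b+a\psi G(1-b\psi G)\inv a.$$
The inverse has norm at most $2$, since $\norm{b}_\infty\leq1/2$. So $\LL$ is continuous for pointwise convergence.

We check that $\LL(G)\in\mathcal S$. At each point, the matrix $\left(\begin{smallmatrix}b&a\\a&b\end{smallmatrix}\right)$ is a contraction, because $a+b$ and $a-b$ are convex combinations of $F_m$ and $F_{m'}$. Given a vector $x$, let $y=(1-b\psi G)\inv ax$. The matrix takes $(x,\psi Gy)$ to $(\LL(G)x,y)$. Since $\norm{\psi Gy}\leq\norm{y}$, we get $\norm{\LL(G)x}\leq\norm{x}$.

At $Z^n$ and $Z^{n'}$ we have $\norm{\LL(G)-b}\leq2\delta$, which gives (1).

Choose $N'>n'$ so that $\norm{b}_2$, $\norm{a-\Theta}_2$ and $\norm{\psi-\psi(X)}$ are less than $\delta$ at $Z^l$ for all $l\geq N'$. At these points,
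$$\norm{\LL(G)-a\psi Ga}_2\leq3\delta,\qquad\norm{a\psi Ga-\Theta\psi(X)G\Theta}_2\leq3\delta.$$
The operators $\Theta$ and $\psi(X)$ are unitary, so (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}(1)]
Choose $\delta_k>0$ with $\sum_k\delta_k<\sigma/30$. Apply Lemma \ref{stage} repeatedly, with $\delta=\delta_k$ and $N=N'_{k-1}$, starting from $N_0'=0$. This gives maps $\LL_k$ and indices $n_k<n_k'<N_k'$. By Lemma \ref{montel} and a diagonal argument, there is a sequence of values $l\to\infty$ along which the limits
$$G_k=\lim_l\LL_k\circ\cdots\circ\LL_l(0)$$
exist for all $k$. They satisfy $G_k=\LL_k(G_{k+1})$. Use (1) for $\LL_k$, and (2) for $\LL_1,\ldots,\LL_{k-1}$. This gives
$$\norm{G_1(Z^{n_k})}_2\geq\frac{3\sigma}{10},\qquad\norm{G_1(Z^{n'_k})}_2\leq\frac{\sigma}{5}$$
for every $k$. So $G_1(Z^n)$ does not converge in measure, and we take $f=G_1+2i$.
\end{proof}

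\section{The free Fatou theorem}\label{calculus}

We now prove Theorem \ref{positive}. Mixed moments of free variables are polynomials in their individual moments. We treat the individual moments as complex variables. A density which is bounded below leaves room to vary them over a large disk, and the Schwarz lemma then applies.

\subsection{Moment data}

Fix $n\geq0$. A \emph{datum} is a unital linear map
$$D=\nu\oplus\theta:\C[z]\to\C\oplus M_{n+1}(\C).$$
It is \emph{positive} if it is given by integration against a positive measure on $\T$ with values in $\C\oplus M_{n+1}(\C)$. By the Herglotz representation theorem, this happens exactly when
$$H_D(\zeta)=1+2\sum_{k\geq1}D(z^k)\zeta^k$$
is holomorphic on $\D$ with positive semidefinite real part. For $0<r\leq1$, define $D^r$ by $D^r(z^k)=r^kD(z^k)$. Then $H_{D^r}(\zeta)=H_D(r\zeta)$.

Let $D_j=\nu_j\oplus\theta_j$ be data, one for each variable $z_j$. The algebra of free polynomials is the direct sum of $\C$ and the spaces $\ker\nu_{i_1}\otimes\cdots\otimes\ker\nu_{i_m}$ with $i_k\neq i_{k+1}$. So there is a unique unital linear map $[D_1,\ldots,D_d]$ on it such that
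$$[D_1,\ldots,D_d](a_1\cdots a_m)=\theta_{i_1}(a_1)\cdots\theta_{i_m}(a_m)$$
for $a_k\in\ker\nu_{i_k}$ and $i_k\neq i_{k+1}$.

\begin{lemma}\label{data}
Let $p$ be a free polynomial.
\begin{enumerate}
\item The matrix $[D_1,\ldots,D_d](p)$ is a polynomial in finitely many of the entries of the $D_j(z^k)$. If $p$ has total degree at most $m$ in $z_2,\ldots,z_d$, then this polynomial has degree at most $m+1$ in $D_1$.
\item If all the $D_j$ are positive, then $\norm{[D_1,\ldots,D_d](p)}\leq\norm{p}_\infty$.
\item $[D_1^{r_1},\ldots,D_d^{r_d}](p)=[D_1,\ldots,D_d]\big(p(r_1z_1,\ldots,r_dz_d)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a monomial as $a_1\cdots a_l$, where $a_k$ is a power of $z_{i_k}$ and $i_k\neq i_{k+1}$. The map takes $\prod_k(a_k-\nu_{i_k}(a_k))$ to $\prod_k(\theta_{i_k}(a_k)-\nu_{i_k}(a_k))$. Expand the first product and use induction on $l$. The value of the monomial is then seen to be a polynomial in the data, whose degree in $D_1$ is at most the number of $k$ with $i_k=1$. Under the hypothesis of (1), this number is at most $m+1$.

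Positive maps on $C(\T)$ are completely positive, so (2) follows from Theorem \ref{boca} and \eqref{vn}. For (3), note that dilation by $r$ is an automorphism of $\C[z]$ which takes $\ker\nu^r$ onto $\ker\nu$.
\end{proof}

Let $U$ be as in Theorem \ref{positive}, and let $\mu_j$ be the distribution of $U_j$. Fix
\begin{equation}\label{test}
x=b_n(U_{j_n})\cdots b_1(U_{j_1}),
\end{equation}
where $j_l\neq j_{l+1}$ and the $b_l$ are trigonometric polynomials with $\int b_l\,d\mu_{j_l}=0$. We allow $n=0$, in which case $x=1$. Rows and columns of $M_{n+1}(\C)$ are indexed by $0,\ldots,n$.

Pairing with $x$ can be expressed through positive data.

\begin{lemma}\label{encode}
There are positive data $D_1,\ldots,D_d$ and numbers $\delta,c_0>0$ with the following properties.
\begin{enumerate}
\item The measure of $D_1$ is absolutely continuous.
\item For $j\geq2$, $H_{D_j}$ is continuous on $\overline\D$ and $\RE H_{D_j}\geq c_0$.
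\item $[D_1,\ldots,D_d](p)_{0n}=\delta^n\tau(x\,p(U))$ for all free polynomials $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_j=\sum_{l:j_l=j}b_le_{l-1,l}$, where the $e_{l-1,l}$ are matrix units. Put $\nu_j(a)=\int a\,d\mu_j$, and
$$\theta_1(a)=\int a\,(1+\delta B_1+\delta B_1^*)\,d\mu_1,\qquad
\theta_j(a)=\int a\,(1+\delta B_j)\,d\mu_j\quad(j\geq2).$$
These maps are unital. For small $\delta$, the measure defining $D_1$ is positive, and (1) holds.

For $j\geq2$, the entries of $H_{D_j}$ are Herglotz integrals of H\"older functions. They are continuous on $\overline\D$ by Privalov's theorem \cite[Chapter III]{zygmund}. At $\delta=0$, the real part of $H_{D_j}$ is a Poisson integral of $\mu_j$, and so it is bounded below. Hence (2) holds for small $\delta$, and $D_j$ is positive.

Both sides of (3) agree for $p=1$. It remains to check (3) for $p=a_1\cdots a_m$ with $a_k\in\ker\nu_{i_k}$ and $i_k\neq i_{k+1}$. The $(0,n)$ entry of $\theta_{i_1}(a_1)\cdots\theta_{i_m}(a_m)$ is a sum over paths of $m$ steps from $0$ to $n$. Step $k$ can go from $l-1$ up to $l$ only if $i_k=j_l$. It can go from $l$ down to $l-1$ only if $i_k=j_l=1$. No other steps occur.

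After a downward step, the next variable is not $z_1$, so no further step is possible. Such a path cannot end at $n$. Therefore the entry vanishes unless $m=n$ and $i_l=j_l$ for all $l$. In that case it equals $\delta^n\prod_l\int b_la_l\,d\mu_{j_l}$. By \eqref{words}, this proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{positive}}

Keep $x$ and the data of Lemma \ref{encode}. For a free polynomial $p$ with $\norm{p}_\infty\leq1$, put
$$T_p(\rho,r)=\tau\big(x\,p(\rho U_1,rU_2,\ldots,rU_d)\big)
=\delta^{-n}[D_1^\rho,D_2^r,\ldots,D_d^r](p)_{0n}.$$
We estimate the dependence on $r$ and on $\rho$, uniformly in $p$.

\subsubsection{The variables with positive densities}
Let
$$w=w(r,r')=\max_{j\geq2}\ \sup_{\zeta\in\D}\norm{H_{D_j}(r\zeta)-H_{D_j}(r'\zeta)}.$$
Then $w\to0$ as $r,r'\to1$. For complex $\xi$ with $|\xi|w\leq c_0$, the data
$$D_j(\xi)=D_j^r+\xi(D_j^{r'}-D_j^r)\qquad(j\geq2)$$
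are positive, by Lemma \ref{encode}(2). By Lemma \ref{data}, the function
$$\xi\mapsto[D_1^\rho,D_2(\xi),\ldots,D_d(\xi)](p)_{0n}$$
is a polynomial, and it is bounded by $1$ on that disk. The Schwarz lemma gives
\begin{equation}\label{schwarz}
|T_p(\rho,r)-T_p(\rho,r')|\leq2\delta^{-n}w(r,r')/c_0.
\end{equation}
(The estimate is trivial when $w\geq c_0$.)

\subsubsection{The first variable}
We identify absolutely continuous data with their densities with respect to normalized arc length. The density of $D_1^\rho$ is the Poisson integral of that of $D_1$. So
$$t=t(\rho,\rho')=\int_\T\norm{D_1^{\rho'}-D_1^\rho}$$
tends to $0$ as $\rho,\rho'\to1$. Suppose that $t>0$. Write $D_1^{\rho'}-D_1^\rho=J_+-J_-$, using pointwise positive and negative parts. Both data are unital, so $J_+$ and $J_-$ have the same integral $J_0$, and $J_0\leq t$. Hence $E_\pm=(J_\pm+t-J_0)/t$ are positive data, and
\begin{equation}\label{meet}
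\frac{D_1^\rho+tE_+}{1+t}=\frac{D_1^{\rho'}+tE_-}{1+t}.
\end{equation}

Write $p=\sum_mp_m$, with $p_m$ homogeneous of degree $m$ in $z_2,\ldots,z_d$. Then $\norm{p_m}_\infty\leq1$. By Lemma \ref{data}, the function
$$D\mapsto[D,D_2,\ldots,D_d](p_m)_{0n}$$
is a polynomial of degree at most $m+1$, bounded by $1$ on positive data. Restrict it to the segment from $D_1^\rho$ to $E_+$ and to the segment from $D_1^{\rho'}$ to $E_-$, each parametrized by $[0,1]$. By Markov's inequality, its derivative on either segment is at most $2(m+1)^2$ in modulus. By \eqref{meet}, the segments meet at the parameter $t/(1+t)$. So its values at $D_1^\rho$ and $D_1^{\rho'}$ differ by at most $4(m+1)^2t$. Summing over $m$, we obtain
\begin{equation}\label{markov}
|T_p(\rho,r)-T_p(\rho',r)|\leq4\delta^{-n}\,t(\rho,\rho')\sum_{m\geq0}(m+1)^2r^m.
\end{equation}

\subsubsection{The limit}
Given $\eps>0$, fix $r_0<1$ so that the right side of \eqref{schwarz} is at most $\eps$ for $r,r'\geq r_0$. For such $r$ and $r'$,
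$$|T_p(r,r)-T_p(r',r')|\leq2\eps+|T_p(r,r_0)-T_p(r',r_0)|.$$
By \eqref{markov}, the last term tends to $0$ as $r,r'\to1$, uniformly in $p$. By passing to Fej\'er means, we may replace $p$ by any $F$ in the unit ball of $H^\infty_d$. Thus $\tau(xF(rU))$ converges as $r\to1$, uniformly on that ball.

The elements \eqref{test} span a dense subspace of the predual of the von Neumann algebra generated by $U$. So $F(rU)$ has a weak-$*$ limit $\pi(F)$, with $\norm{\pi(F)}\leq\norm{F}_\infty$. Clearly $\pi(p)=p(U)$ for polynomials. By Lemma \ref{montel}, each functional $F\mapsto\tau(xF(rU))$ is continuous for bounded pointwise convergence. The same is then true of their uniform limit. So $\pi$ is an $H^\infty$ calculus.

Finally, the definition of $\pi$ gives $\pi(pG)=p(U)\pi(G)$ for polynomials $p$ and $G\in H^\infty_d$. Letting $p$ run through the Fej\'er means of $F$, we conclude that $\pi(FG)=\pi(F)\pi(G)$. \qed

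\end{document}
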